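\documentclass[twocolumn]{autart}

\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[title]{appendix}
\usepackage{natbib}
\setcitestyle{authoryear,round,aysep={,}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\begin{frontmatter}

\title{Signaling Games in Odd and Even Dimensions: Existence and Nonexistence of Informative Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the quadratic cheap talk problem, a biased encoder describes a source to a decoder, and neither player can commit to a policy. For a scalar log-concave source supported on the whole line, Nash equilibria with any number of bins are known to exist whatever the bias. For vector sources, the known equilibria rely on independence or symmetry. We show that without such structure, the guarantee of communication is decided by the parity of the dimension. In odd dimensions, every source in a class containing all log-concave densities with full support admits equilibria with any finite number of bins, and with infinitely many actions, for every bias vector. The components of the source may be arbitrarily dependent. The result follows from an index formula: the signed number of equilibria with $K\geq 2$ bins is one in odd dimensions and zero in even dimensions. We also extend the classical threshold for two-bin equilibria on a bounded support to all odd dimensions. Both existence results fail in every even dimension. There we construct explicit strongly log-concave sources, arbitrarily close to a Gaussian, for which the decoder's action is constant in every Nash equilibrium. This failure persists under perturbations of the density and of the bias.
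\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

When an encoder and a decoder have different objectives, the decoder can rely on a message only if the encoder has no reason to send another one. \citet{CS82} introduced the basic model of this situation, in which messages are costless and the encoder is biased. The game always has a babbling equilibrium, where the decoder ignores the message. The usual fixed point theorems therefore do not answer the first question about the model: is any communication possible, and if so, how many distinct actions can it support?

For scalar sources, this question is well understood. Equilibria are quantizers, and on a bounded support a large bias leaves only babbling \citep{CS82}. If the source is log-concave and supported on the whole line, then there is an equilibrium with every number of bins, however large the bias \citep{KSGLY22}.

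\citet{KGY21} studied the same game for vector sources and asked whether the misalignment bounds the rate of communication. They derived geometric conditions that all equilibria satisfy, and they constructed equilibria for Gaussian sources and for sources with independent and identically distributed (i.i.d.) components. A general source need not contain a direction that can be discussed separately from the others. A statement about one component then shifts the decoder's estimate of the remaining ones, and this works against communication \citep{LR07}.

In this paper, we settle the existence question for light-tailed sources with full support and arbitrary dependence. If the dimension is odd, then the scalar theorem holds unchanged: no bias limits the number of bins. If the dimension is even, then a finite bias can rule out all communication, even for a smooth source that is nearly Gaussian.

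The case of two bins shows where parity enters. The bins are the two sides of a hyperplane, and at an equilibrium the difference of their centroids must be normal to that hyperplane. Its tangential part defines a vector field over the sphere of normal directions. In $\R^n$ with $n$ odd, the hairy ball theorem forces such a field to vanish. The main work is to extend this obstruction to any number of bins and, for even $n$, to exclude all equilibria at once, including those with infinitely many actions.

\subsection{Preliminaries}

The encoder observes a random vector $M\in\R^n$ with density $f$ and $\E\norm{M}^2<\infty$. It sends $Z=\gamma^e(M)$, and the decoder takes the action $U=\gamma^d(Z)$. Both policies are Borel maps from $\R^n$ to $\R^n$. The encoder and the decoder minimize the expectations of
\begin{align}
c^e(m,u)=\norm{m-u-b}^2,\quad c^d(m,u)=\norm{m-u}^2,\label{eq:costs}
\end{align}
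respectively, where the bias $b\in\R^n$ is known to both. A pair of policies is a Nash equilibrium if neither player can lower its expected cost by changing only its own policy.

\begin{defn}
{\normalfont
The \emph{action set} of a Nash equilibrium is the support $A$ of the distribution of $U$. The equilibrium has $K$ \emph{bins} if $A$ has exactly $K$ points. It is \emph{babbling} if $A$ is a single point, and \emph{informative} otherwise.
}
\end{defn}

We thus call an equilibrium informative only when the message affects the action. At a babbling equilibrium, $U=\E[M]$ almost surely. Our main existence result concerns the following class of sources.

\begin{assum}\label{ass}
The density $f$ is positive on $\R^n$. There is a convex function $\Phi:\R^n\to[0,\infty)$, with $\Phi(m)\to\infty$ as $\norm{m}\to\infty$, such that for every $\eta>0$ and some constant $C_\eta$,
\begin{align}
|\log f(m)+\Phi(m)|\leq \eta\,\Phi(m)+C_\eta\ \text{ for all } m.\label{eq:tail}
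\end{align}
\end{assum}

The assumption covers every log-concave density that is positive on $\R^n$, every density within constant factors of such a density, and every finite mixture of Gaussians with a common covariance matrix. On a bounded region, it only requires $f$ to be bounded above and away from zero.

\subsection{Literature Review}\label{sec:literature}

The closest existence result is the scalar theorem of \citet{KSGLY22} quoted above. It also gives uniqueness for each finite number of bins, and it relies on the ordering of the bins along the line. In several dimensions, \citet{SYG17} observed that equilibria can be linear. \citet{KGY21} characterized linear equilibria for two i.i.d.\ components and obtained equilibria with any number of bins for i.i.d.\ Gaussian sources. \citet{CH07} constructed equilibria in which the encoder ranks the components, starting from a symmetry between them. \citet{Semirat19} described the two-message equilibria of a planar uniform source and showed that one exists for every bias. Without a bias, equilibria are the centroidal Voronoi partitions, and they can be found by minimizing the common cost \citep{JMR11}. That method is not available when $b\neq0$.

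Topological arguments have been used in cheap talk before. \citet{CH10} applied the Borsuk--Ulam theorem to obtain informative equilibria in every dimension $n\geq2$ when the encoder's cost does not depend on the source. In \eqref{eq:costs}, the cost does depend on the source, so the encoder's incentives also prescribe the orientation of each bin boundary.

On the negative side, \citet{LR07} showed that information spilling over between dimensions bounds communication when the conflict is large. The first step in the proof of our Theorem~\ref{thm:even} is a form of their spillover effect. That effect alone cannot exclude informative equilibria on a full support, since it is equally present in odd dimensions, where such equilibria always exist.

Recent work treats related quadratic models with linear decoders \citep{LipRav26} or with commitment by the encoder \citep{MVL26}. To our knowledge, neither a general existence theorem for dependent vector sources in the game \eqref{eq:costs} nor the role of parity has appeared before.

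\subsection{Contributions}

Our results are as follows.
\begin{enumerate}[(i)]
\item We show that, along a sequence of equilibria with a finite limit, bins can neither merge nor escape to infinity (Lemmas~\ref{lem:split} and~\ref{lem:compact}).
\item We compute the signed number of equilibria with $K$ bins. It does not depend on the source or on the bias (Theorem~\ref{thm:degree}).
\item In odd dimensions, we prove that equilibria with any number of bins exist for every bias (Theorem~\ref{thm:odd}). For bounded supports, we give a condition for a two-bin equilibrium that involves only the support, the mean and the bias (Theorem~\ref{thm:bounded}).
\item In every even dimension, we construct an open family of sources and biases for which all equilibria are babbling (Theorem~\ref{thm:even}). Hence, each existence result holds if and only if the dimension is odd (Corollary~\ref{cor:parity}).
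\end{enumerate}

\section{Geometric Properties of Action Sets}

\subsection{Equilibria and Convex Potentials}

For a non-empty closed set $A\subset\R^n$, define
\begin{align}
\varphi_A(m)=\max_{u\in A}\Big\{(m-b)^Tu-\tfrac12\norm{u}^2\Big\}.\label{eq:potential}
\end{align}
This function is finite and convex. The maximizers in \eqref{eq:potential} are the points of $A$ nearest to $m-b$, and each of them is a subgradient of $\varphi_A$ at $m$. Thus, for almost every $m$, the nearest point is unique and equals $\nabla\varphi_A(m)$. The \emph{bin} of $u\in A$ is the closed convex set of those $m$ for which $u$ is a maximizer. If $A$ is finite, then the bin of $u$ contains a ball around $u+b$.

\begin{lem}\label{lem:char}
Let $A\subset\R^n$ be non-empty and closed.
\begin{enumerate}[(i)]
\item The set $A$ is the action set of a Nash equilibrium if and only if $U=\nabla\varphi_A(M)$ has support $A$ and satisfies $\E[M|U]=U$. Every equilibrium with action set $A$ induces this $U$ almost surely.
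\item In this case, for all $u,u'\in A$,
\begin{align}
2|b^T(u-u')|\leq\norm{u-u'}^2.\label{eq:geo}
\end{align}
In particular, each $u\in A$ lies in its own bin, and $u\in\partial\varphi_A(u)$.
\end{enumerate}
\end{lem}

The proof is given in Appendix~\ref{app:char}. Inequality \eqref{eq:geo} is due to \citet[Lemma~1]{KGY21}. We include its short proof because we also need it for infinite action sets.

\subsection{Limits of Equilibria}

A continuation argument can fail in two ways: two actions may collide, or an action may run off to infinity. The next lemma excludes collisions. It imposes no bound on the biases or on the number of actions.

\begin{lem}\label{lem:split}
Let $A_k$ be an equilibrium action set for a density $f_k$ and a bias $b_k$, with potential $\varphi_k$. Suppose that $f_k\to f$ pointwise and that $\int(1+\norm{m})\sup_kf_k(m)\,dm<\infty$. Let $S_k\subset A_k$ be non-empty closed sets such that
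\begin{enumerate}[(i)]
\item $\sup_{u\in S_k}\norm{u-v}\to0$ for some $v\in\R^n$;
\item the indicators of $\{m:\nabla\varphi_k(m)\in S_k\}$ converge almost everywhere to the indicator of a convex set $\mathcal{B}$, where $\mathcal{B}$ has non-empty interior and $f>0$ on $\mathcal{B}$.
\end{enumerate}
Then, $S_k$ is a single point for all large $k$.
\end{lem}

Appendix~\ref{app:split} contains the proof. We next connect a given problem to the unbiased Gaussian one. For $s\in[0,1]$, let
\begin{align}
f_s(m)\propto f(m)^{1-s}e^{-s\norm{m}^2/2},\qquad b_s=(1-s)b.\label{eq:path}
\end{align}
We say that closed sets $A_k$ converge to $A$ if every point of $A$ is a limit of points $u_k\in A_k$, and every cluster point of a sequence $u_k\in A_k$ lies in $A$.

\begin{lem}\label{lem:compact}
Let $f$ satisfy Assumption~\ref{ass}, and let $s_k\to s$. Let $A_k$ be a finite equilibrium action set for $(f_{s_k},b_{s_k})$. Then, along a subsequence, $A_k$ converges to an equilibrium action set $A$ for $(f_s,b_s)$. If $A$ is finite, then $|A_k|=|A|$ for all large $k$ in this subsequence.
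\end{lem}

The proof appears in Appendix~\ref{app:compact}. Finally, we record a form of the Gaussian identity of \citet{Stein81}, which we use in both odd and even dimensions.

\begin{lem}\label{lem:stein}
Let $M$ be a centered Gaussian vector with covariance $Q^{-1}$. If $\varphi:\R^n\to\R$ is convex and $\E\norm{\nabla\varphi(M)}^2<\infty$, then the matrix $\E[\nabla\varphi(M)M^T]\,Q$ is symmetric.
\end{lem}

A short proof is included in Appendix~\ref{app:stein}.

\section{Nash Equilibria in Odd Dimensions}

\subsection{An Index Formula}

Let $\mathcal{C}_K\subset\R^{nK}$ be the open set of tuples $\boldsymbol{u}=(u_1,\dots,u_K)$ of distinct points. Under Assumption~\ref{ass}, each bin of $\{u_1,\dots,u_K\}$ has positive probability. Let $T_i(\boldsymbol{u})$ be the centroid of the $i$th bin, and define
\begin{align}
X(\boldsymbol{u})=\big(u_i-T_i(\boldsymbol{u})\big)_{i=1}^K.\label{eq:field}
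\end{align}
By Lemma~\ref{lem:char}, the zeros of $X$ are the equilibria with $K$ bins, each listed in its $K!$ orders.

\begin{thm}\label{thm:degree}
Let $f$ satisfy Assumption~\ref{ass}, and let $b\in\R^n$ and $K\geq2$. The zero set of $X$ is a compact subset of $\mathcal{C}_K$. For every bounded open set $\Omega$ that contains it and has its closure in $\mathcal{C}_K$, the Brouwer degree is
\begin{align}
\deg(X,\Omega,0)=\begin{cases}K!&\text{if $n$ is odd,}\\ 0&\text{if $n$ is even.}\end{cases}
\end{align}
\end{thm}

We prove this in Appendix~\ref{app:degree}. Lemma~\ref{lem:compact} reduces the computation to the standard Gaussian source without a bias. Adding a small rotation to $X$ then removes every zero that is not fixed by the rotation. In odd dimensions, an axis remains fixed, and it carries the scalar Lloyd--Max quantizer. This step adapts the classical localization of the Euler characteristic to the fixed points of a circle action \citep{Kobayashi58}.

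\begin{rem}
{\normalfont
Suppose that all zeros of $X$ are isolated and have local degree $\pm1$. Relabeling the actions does not change a local degree, so the number of equilibria with $K\geq2$ bins has the parity of $n$. A Gaussian source whose covariance has distinct eigenvalues illustrates the count. It has exactly $n$ equilibria with two bins, one for each principal axis.
}
\end{rem}

\subsection{Sources with Full Support}

Our main existence theorem follows.

\begin{thm}\label{thm:odd}
Let $n$ be odd, and let $f$ satisfy Assumption~\ref{ass}. For every bias $b\in\R^n$ and every $K\geq1$, there is a Nash equilibrium with exactly $K$ bins. There is also a Nash equilibrium with infinitely many actions.
\end{thm}

The proof is in Appendix~\ref{app:odd}. For $n=1$, the theorem contains the existence part of the result of \citet{KSGLY22} for log-concave sources on the whole line. For odd $n\geq3$, it shows that neither the bias nor the dependence among the components bounds the number of bins.

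\begin{rem}
{\normalfont
Theorem~\ref{thm:odd} counts actions and gives no bound on the distortion. As in the scalar case, all bins but one may have small probability when the bias is large.
}
\end{rem}

\subsection{Sources with Bounded Support}

On a bounded support, a restriction on the bias is needed already for $n=1$. In odd dimensions, the following one suffices for every density.

\begin{thm}\label{thm:bounded}
Let $n$ be odd. Suppose that $M$ has a density and a bounded support, with convex hull $\mathcal{S}$. If
\begin{align}
\E[M]+2b\in\operatorname{int}\mathcal{S},\label{eq:threshold}
\end{align}
then there is a Nash equilibrium with two bins.
\end{thm}

Appendix~\ref{app:bounded} gives the proof. For the uniform source on $[0,1]$, condition \eqref{eq:threshold} reads $|b|<1/4$. This is the exact threshold for communication in \citet{CS82}, so the factor $2$ cannot be reduced.

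\section{Nonexistence in Even Dimensions}

A vanishing degree does not imply that equilibria are absent. For instance, a Gaussian source in any dimension has equilibria with every number of bins, obtained by playing a scalar equilibrium along a principal axis. We now show that in even dimensions, these equilibria and all other informative ones can be destroyed by a small change of the source.

Let $n$ be even. Fix a positive definite matrix $Q$ and a unit vector $\xi$ such that the pair $(Q,\xi)$ is controllable, that is, $\xi,Q\xi,\dots,Q^{n-1}\xi$ is a basis of $\R^n$. Almost every pair has this property. Let $\zeta$ be the vector determined by
\begin{align}
\zeta^TQ^j\xi=0\ \ (0\leq j\leq n-2),\quad \zeta^TQ^{n-1}\xi=1.\label{eq:zeta}
\end{align}
The polynomial $\chi(\lambda)=\det(\lambda I-Q)$ is monic and has even degree. We can therefore choose $\alpha_3>0$ such that
\begin{align}
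\chi(\lambda)+2\alpha_3>0\quad\text{for all }\lambda\in\R.\label{eq:noroot}
\end{align}
This is the only place where the construction uses the parity of $n$. Let $\kappa$ be half the smallest eigenvalue of $Q$, choose $\alpha_4\geq 9\alpha_3^2\norm{\zeta}^2/(4\kappa)$, and put
\begin{align}
V(x)=\tfrac12x^TQx-\alpha_3\norm{x}^2\zeta^Tx+\alpha_4\norm{x}^4.\label{eq:V}
\end{align}
The function $V$ is strongly convex, because the smallest eigenvalue of its Hessian is at least
\begin{align*}
2\kappa-6\alpha_3\norm{\zeta}\norm{x}+4\alpha_4\norm{x}^2\geq\kappa.
\end{align*}

\begin{thm}\label{thm:even}
Let $n$ be even, and let $V$ be as in \eqref{eq:V}. There are constants $\delta>0$ and $\rho_0<\infty$ with the following property. Let $t>1/\delta$ and $\rho\in[\rho_0,\infty]$, and let $w$ be a Borel function with $\sup|w|<\delta$. Suppose that
\begin{align}
f(m)\propto e^{-t^2V(m/t)+w(m)}\,\mathbf{1}\{\norm{m}<\rho t\}\label{eq:example}
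\end{align}
and that $\norm{b/t-\xi}<\delta$. Then, every Nash equilibrium is babbling.
\end{thm}

We prove Theorem~\ref{thm:even} in Appendix~\ref{app:even}. For $w=0$ and $\rho=\infty$, the density \eqref{eq:example} is smooth, positive and strongly log-concave. As $t\to\infty$, it converges in total variation to the Gaussian density with covariance $Q^{-1}$. A planar instance has $b=(t,0)^T$, with $t$ large, and
\begin{align*}
\log f(m)={}&-m_1^2-m_1m_2-m_2^2\\
&+\frac{m_2\norm{m}^2}{t}-\frac{5\norm{m}^4}{t^2}+\text{const}.
\end{align*}

\begin{rem}
{\normalfont
The proof treats the center and the tails of the source separately. In the center, a large bias forces the covariance of $U$ to nearly annihilate $\xi$. In the Gaussian limit, this covariance commutes with $Q$ by Lemma~\ref{lem:stein}, so controllability forces it to vanish. A related principal subspace property of unbiased quantizers appears in \citet{TLF95}. In the tails, an additional action would have to lie near the sphere $\norm{m}^2=2b^Tm$, at a point where the gradient of the density is radial. Such points correspond to real roots of $\chi+2\alpha_3$, and \eqref{eq:noroot} leaves none. In odd dimensions, a real root always exists.
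}
\end{rem}

Take $w=0$, $b=t\xi$ and $t$ large. With $\rho=\infty$, the source \eqref{eq:example} satisfies Assumption~\ref{ass}. With a finite $\rho\geq\max\{\rho_0,3\}$, it satisfies \eqref{eq:threshold}, since its mean stays bounded as $t\to\infty$. Together with Theorems~\ref{thm:odd} and~\ref{thm:bounded}, this gives the following dichotomy.

\begin{cor}\label{cor:parity}
For $n\geq1$, the following are equivalent.
\begin{enumerate}[(i)]
\item The dimension $n$ is odd.
\item Every log-concave density that is positive on $\R^n$ admits an informative equilibrium for every bias.
\item Every density on $\R^n$ satisfying Assumption~\ref{ass} admits equilibria with every number of bins for every bias.
\item Every density on $\R^n$ with bounded support admits an informative equilibrium for every bias satisfying \eqref{eq:threshold}.
\end{enumerate}
\end{cor}

\section{Conclusion}\label{sec:conclusion}

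We have determined when the quadratic cheap talk problem is guaranteed to have informative equilibria without any assumption of independence or symmetry. In odd dimensions, a light-tailed source with full support admits any number of bins for any bias. In even dimensions, a finite bias can prevent all communication, and it does so robustly. The difference comes from a signed count of equilibria that depends only on the parity of the dimension. This count does not measure how informative the equilibria are. Bounding the least distortion attainable for a general dependent source remains open.

\begin{appendices}

\section{Proof of Lemma~\ref{lem:char}}\label{app:char}

\begin{enumerate}[(i)]
\item Consider an equilibrium with action set $A$. Optimality of the decoder gives $U=\E[M|Z]$, and hence $\E[M|U]=U$. For a fixed message $z'$, the encoder could send $z'$ whenever it is strictly better. Therefore, almost surely,
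\begin{align*}
\norm{M-b-U}\leq\norm{M-b-\gamma^d(z')}.
\end{align*}
Let $z'$ run through a countable set whose image is dense in the range of $\gamma^d$. The closure of this range contains $A$, and $U\in A$ almost surely. Thus, $U$ is a point of $A$ nearest to $M-b$. Since $M$ has a density, $U=\nabla\varphi_A(M)$ almost surely.

Conversely, suppose that $A$ has the stated properties, and fix $u_0\in A$. Let $\gamma^e=\nabla\varphi_A$ where this gradient exists, and $\gamma^e=u_0$ elsewhere. Let $\gamma^d(z)=z$ for $z\in A$, and $\gamma^d(z)=u_0$ otherwise. Each policy is a best response to the other.

\item Fix $u'\in A$. Almost surely,
\begin{align*}
(M-b)^T(U-u')\geq\tfrac12\big(\norm{U}^2-\norm{u'}^2\big).
\end{align*}
Conditioning on $U$ replaces $M$ by $U$ and gives $\norm{U-u'}^2\geq2b^T(U-u')$. By continuity, this holds with any $u\in A$ in place of $U$. It says that $u$ is a maximizer in \eqref{eq:potential} at $m=u$. Exchanging $u$ and $u'$ yields \eqref{eq:geo}.
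\end{enumerate}

\section{Proof of Lemma~\ref{lem:split}}\label{app:split}

Here and below, we use the following fact \citep[Theorem~24.5]{Rock70}. Suppose that finite convex functions $\psi_k$ converge pointwise to a finite function $\psi$, that $m_k\to m$, and that $y_k\in\partial\psi_k(m_k)$. Then, $(y_k)$ is bounded and all its cluster points lie in $\partial\psi(m)$. In particular, $\nabla\psi_k\to\nabla\psi$ almost everywhere.

Let $G_k=\{m:\nabla\varphi_k(m)\in S_k\}$. By Lemma~\ref{lem:char}, $\int_{G_k}(m-\nabla\varphi_k)f_k\,dm=0$. Dominated convergence gives
\begin{align}
\int_{\mathcal{B}}(m-v)f(m)\,dm=0.\label{eq:centroid}
\end{align}
Hence, $v$ is an interior point of $\mathcal{B}$. Otherwise, $\mathcal{B}$ would lie on one side of a hyperplane through $v$, contradicting \eqref{eq:centroid}.

Suppose that the diameter $\eta_k$ of $S_k$ is positive along a subsequence. Fix $u_k\in S_k$, and let
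\begin{align*}
\psi_k(m)=\max_{u\in S_k}\frac{(m-b_k)^T(u-u_k)-\frac12\norm{u}^2}{\eta_k}+d_k,
\end{align*}
where the constant $d_k$ makes $\psi_k(v)=0$. These functions are convex and $1$-Lipschitz, so a further subsequence converges locally uniformly to a convex function $\psi$. If $m$ lies in the bin of $u\in S_k$, then
\begin{align}
(u-u_k)/\eta_k\in\partial\psi_k(m).\label{eq:subgrad}
\end{align}
Thus, almost everywhere on $G_k$, the gradient $\nabla\psi_k$ is a bounded function of the action $\nabla\varphi_k$. The identity $\E[M|U]=U$ therefore gives
\begin{align*}
\int_{G_k}(m-\nabla\varphi_k)^T\nabla\psi_k\,f_k\,dm=0.
\end{align*}
Take any $y\in\partial\psi(v)$. Passing to the limit and using \eqref{eq:centroid}, we obtain
\begin{align*}
\int_{\mathcal{B}}(m-v)^T\big(\nabla\psi(m)-y\big)f(m)\,dm=0.
\end{align*}
The integrand is nonnegative by convexity, so it vanishes almost everywhere on $\mathcal{B}$. At each point where it vanishes,
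\begin{align*}
\psi(m)\leq\psi(v)+(m-v)^T\nabla\psi(m)=\psi(v)+(m-v)^Ty,
\end{align*}
and the reverse inequality holds because $y\in\partial\psi(v)$. Hence, $\psi$ is affine on $\mathcal{B}$, and $\partial\psi(v)=\{y\}$.

Now choose $u_k',u_k''\in S_k$ at distance $\eta_k$. Each lies in its own bin by Lemma~\ref{lem:char}, and both tend to $v$. By \eqref{eq:subgrad}, the vectors $(u_k'-u_k)/\eta_k$ and $(u_k''-u_k)/\eta_k$ both tend to $y$. This is impossible, since they are at distance one.

\section{Proof of Lemma~\ref{lem:compact}}\label{app:compact}

Let $\Phi_s(m)=(1-s)\Phi(m)+s\norm{m}^2/2$. A convex function that tends to infinity grows at least linearly. Hence, $\Phi_s$ grows at least linearly, uniformly in $s$, and $f$ has exponential tails. The normalizing constant in \eqref{eq:path} is positive and continuous in $s$. It follows that $f_s(m)$ is continuous in $s$, and that $f_s$ is at most a constant multiple of $f+e^{-\norm{m}^2/2}$. Moreover, $(f_s,\Phi_s)$ satisfies \eqref{eq:tail} with constants that do not depend on $s$. In this appendix, $C$ denotes constants independent of $s$ and $k$.

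\emph{Step 1: A bound on centroids.} Let $\mathcal{B}$ be a closed convex set with non-empty interior, and let $u$ be its centroid under $f_s$. We claim that
\begin{align}
\Phi_s(u)\leq\tfrac54\ell+C,\qquad \ell=\min_{\mathcal{B}}\Phi_s.\label{eq:centroidbound}
\end{align}
Let $\nu(r)$ be the volume of $\mathcal{B}\cap\{\Phi_s\leq\ell+r\}$. For $r\geq1$, contraction by the factor $1/r$ toward a minimizer maps this set into the corresponding set for $r=1$. Thus, $\nu(r)\leq r^n\nu(1)$. By \eqref{eq:tail} with $\eta=1/16$, for each integer $j\geq0$,
\begin{align*}
&\Pr\big(j\leq\Phi_s(M)-\ell<j+1\,\big|\,M\in\mathcal{B}\big)\\
&\qquad\leq C\,\frac{\nu(j+1)e^{-15(\ell+j)/16}}{\nu(1)e^{-17(\ell+1)/16}}\\
&\qquad\leq C(j+1)^ne^{\ell/8-15j/16}.
\end{align*}
For $j\geq\ell/4$, this is at most $C(j+1)^ne^{-7j/16}$. Summing over $j$ gives $\E[\Phi_s(M)-\ell\,|\,M\in\mathcal{B}]\leq\ell/4+C$. Jensen's inequality now yields \eqref{eq:centroidbound}.

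\emph{Step 2: The limit is an equilibrium.} At every equilibrium, $\E\norm{U}^2\leq\E\norm{M}^2\leq C$. Thus, all the sets $A_k$ meet a fixed ball, and a subsequence converges to a non-empty closed set $A$ \citep[Theorem~4.18]{RW98}.

The nearest point maps satisfy $\norm{\nabla\varphi_k(m)}\leq2\norm{m}+C$. They converge to $\nabla\varphi_A(m)$ for almost every $m$, since $m-b_s$ has a unique nearest point in $A$. By dominated convergence, $U=\nabla\varphi_A(M)$ satisfies $\E[(M-U)h(U)]=0$ under $f_s$ for every bounded continuous $h$. Hence, $\E[M|U]=U$.

If $u\in A$ and $\norm{m-b_s-u}<r$, then every point of $A$ nearest to $m-b_s$ is within $2r$ of $u$. Since $f_s>0$, the support of $U$ is all of $A$. By Lemma~\ref{lem:char}, $A$ is an equilibrium action set.

\emph{Step 3: A finite limit.} Suppose that $A=\{v_1,\dots,v_L\}$. For large $k$, the set $A_k$ is the disjoint union of non-empty sets $S_k^1,\dots,S_k^L$ and a set $D_k$. Here, $S_k^j$ shrinks to $v_j$, and the points of $D_k$ tend to infinity uniformly. Lemma~\ref{lem:split}, with $\mathcal{B}$ the bin of $v_j$, shows that each $S_k^j$ is eventually a single point.

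It remains to show that $D_k$ is eventually empty. Suppose that it is not, and let $F_k$ be the union of the bins of the actions in $D_k$. Let $x_k$ minimize $\Phi_{s_k}$ over $F_k$, and let $u_k\in D_k$ be an action whose bin contains $x_k$. The point $\frac23u_k-b_{s_k}$ is within $\norm{u_k}/3+C$ of $u_k$, and it is at least $2\norm{u_k}/3-C$ away from $A_k\setminus D_k$. Hence, $\frac23u_k\in F_k$ for large $k$. By \eqref{eq:centroidbound}, the choice of $x_k$ and convexity,
\begin{align*}
\Phi_{s_k}(u_k)&\leq\tfrac54\Phi_{s_k}(x_k)+C\leq\tfrac54\Phi_{s_k}\big(\tfrac23u_k\big)+C\\
&\leq\tfrac56\Phi_{s_k}(u_k)+C.
\end{align*}
Thus, $\Phi_{s_k}(u_k)$ is bounded, which contradicts $\norm{u_k}\to\infty$.

\section{Proof of Lemma~\ref{lem:stein}}\label{app:stein}

The random variable $\varphi(M)$ is integrable, since it lies between an affine function of $M$ and $\varphi(0)+M^T\nabla\varphi(M)$. Let $J$ be skew-symmetric. The maps $R_\theta=e^{\theta JQ}$ preserve the form $m^TQm$, and hence the distribution of $M$. By Fubini's theorem, almost surely $\varphi$ is differentiable at $R_\theta M$ for almost every $\theta$. Since $\varphi$ is locally Lipschitz,
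\begin{align*}
\varphi(R_1M)-\varphi(M)=\int_0^1\nabla\varphi(R_\theta M)^TJQR_\theta M\,d\theta.
\end{align*}
Taking expectations gives $\E[\nabla\varphi(M)^TJQM]=0$. As this holds for every skew-symmetric $J$, the matrix $\E[\nabla\varphi(M)(QM)^T]$ is symmetric.

\section{Proof of Theorem~\ref{thm:degree}}\label{app:degree}

We use the homotopy, additivity and product properties of the Brouwer degree \citep[Chapter~1]{Deimling85}.

\emph{Step 1: Reduction to the Gaussian source.} Let $X_s$ be the map \eqref{eq:field} for $(f_s,b_s)$. It is continuous on $[0,1]\times\mathcal{C}_K$ by dominated convergence. Consider a sequence of zeros $(s_k,\boldsymbol{u}^k)$. By Lemma~\ref{lem:compact}, the associated action sets converge along a subsequence to an equilibrium action set. The limit has at most $K$ points, and so, by the same lemma, it has exactly $K$ points. A further subsequence of $\boldsymbol{u}^k$ thus converges to a zero in $\mathcal{C}_K$.

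The set of all zeros $(s,\boldsymbol{u})$ is therefore compact. By excision, we may assume that $\Omega$ contains the zeros of every $X_s$. Then, $\deg(X_0,\Omega,0)=\deg(X_1,\Omega,0)$. From now on, $M$ is standard Gaussian and the bias is zero.

\emph{Step 2: Adding a rotation.} Let $J$ be block diagonal with $\lfloor n/2\rfloor$ blocks $\big[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\big]$, followed by a zero entry if $n$ is odd. For $\tau>0$, define
\begin{align*}
Y_\tau(\boldsymbol{u})=\big(u_i-T_i(\boldsymbol{u})+\tau Ju_i\big)_{i=1}^K.
\end{align*}
For small $\tau$, the maps $Y_\tau$ and $X_1$ have the same degree on $\Omega$. Let $p_i>0$ be the bin probabilities at $\boldsymbol{u}$, and let $\varphi$ be the potential of $\{u_1,\dots,u_K\}$. Lemma~\ref{lem:stein} gives
\begin{align*}
\sum_ip_i\,T_i(\boldsymbol{u})^TJu_i=\E[M^TJ\nabla\varphi(M)]=0.
\end{align*}
Since also $u_i^TJu_i=0$, it follows that
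\begin{align}
\sum_ip_i\,Y_\tau(\boldsymbol{u})_i^TJu_i=\tau\sum_ip_i\norm{Ju_i}^2.\label{eq:torque}
\end{align}
Thus, every zero of $Y_\tau$ has $Ju_i=0$ for all $i$. If $n$ is even, this forces $u_1=\dots=u_K=0$, which is not a point of $\mathcal{C}_K$. The degree is then zero.

Let $n$ be odd. Write $\boldsymbol{u}=(y,z)$, where $z\in\R^K$ collects the last coordinates of the actions and $y$ collects the others. Split $X_1=(X^y,X^z)$ in the same way. By \eqref{eq:torque}, the zeros of $Y_\tau$ have $y=0$. When $y=0$, the bins are slabs, so that
\begin{align*}
X^y(0,z)=0,\qquad X^z(0,z)=z-T^{(1)}(z),
\end{align*}
where $T^{(1)}$ is the centroid map of a standard normal variable $N$. For every $\tau>0$, the zeros of $Y_\tau$ are therefore the points $(0,z^*)$ with $T^{(1)}(z^*)=z^*$. These are zeros of $X_1$, so they lie in $\Omega$.

\emph{Step 3: The scalar problem.} On the convex set $z_1<\dots<z_K$, the map $T^{(1)}$ is smooth and its Jacobian has nonnegative entries. The $i$th row sum is the derivative of the centroid when the $i$th bin $I_i$ is translated, which equals $1-\operatorname{Var}(N|N\in I_i)<1$. Hence, $T^{(1)}$ strictly decreases distances in the maximum norm and has at most one fixed point in this set. An optimal $K$-level quantizer for $N$ provides one \citep{Lloyd82,Kieffer83}. The Jacobian has spectral radius less than one, so $z-T^{(1)}(z)$ has local degree $+1$ there. By relabeling, there are exactly $K!$ fixed points $z^*$, each with local degree $+1$. This completes the case $n=1$.

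\emph{Step 4: The local degrees.} Let $n\geq3$. Around $(0,z^*)$, take a product of balls $\{\norm{y}<r\}\times\{\norm{z-z^*}<r'\}$ whose closure lies in $\Omega$ and contains no other zero. Decrease $r$ so that $X^z(y,z)\neq0$ whenever $\norm{y}\leq r$ and $\norm{z-z^*}=r'$.

The degree of $Y_\tau$ on this set does not depend on $\tau>0$, because the zeros do not. We may therefore assume that $\tau r$ exceeds the maximum of $\norm{X^y}$ on its closure. The map $J$ acts on $y$ as a rotation $\tilde J$, and the homotopy
\begin{align*}
\big(\sigma X^y(y,z)+\tau\tilde Jy,\ X^z(\sigma y,z)\big),\qquad\sigma\in[0,1],
\end{align*}
has no zero on the boundary. At $\sigma=1$, it is $Y_\tau$. At $\sigma=0$, it is the product of $\tau\tilde J$ and $z-T^{(1)}(z)$, which has degree $+1$. Summing over the $K!$ zeros proves the theorem.

\section{Proof of Theorem~\ref{thm:odd}}\label{app:odd}

For $K=1$, take the babbling equilibrium. For $K\geq2$, the degree in Theorem~\ref{thm:degree} is nonzero, so $X$ has a zero. This is an equilibrium with $K$ bins.

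Let $A_K$ be the action set of such an equilibrium, and apply Lemma~\ref{lem:compact} with $s_K=0$. A subsequence converges to an equilibrium action set $A$. If $A$ were finite, we would have $K=|A|$ for all large $K$ in this subsequence. Hence, $A$ is infinite.

\section{Proof of Theorem~\ref{thm:bounded}}\label{app:bounded}

After a translation, $\E[M]=0$. Let $h(v)=\max_{m\in\mathcal{S}}v^Tm$. Both $0$ and $2b$ are interior points of $\mathcal{S}$. We can thus choose $\epsilon>0$ such that $h(v)>\epsilon$ and $h(v)-2b^Tv>2\epsilon$ for every unit vector $v$. Consider the pairs $(v,\theta)$ with $\norm{v}=1$ and
\begin{align*}
-h(-v)+\epsilon\leq\theta\leq h(v)-\epsilon.
\end{align*}
Rescaling each interval identifies this set with $\mathbb{S}^{n-1}\times[-1,1]$.

Let $u_+$ and $u_-$ be the centroids of $\{v^Tm>\theta\}$ and $\{v^Tm<\theta\}$. Both sets have positive probability, and the centroids are continuous in $(v,\theta)$ because $M$ has a density. Define a tangent vector field on $\mathbb{S}^{n-1}\times[-1,1]$ with components
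\begin{align*}
g_1&=(I-vv^T)(u_+-u_-),\\
g_2&=\tfrac12v^T(u_++u_-)+b^Tv-\theta.
\end{align*}
At $\theta=h(v)-\epsilon$, we have $v^Tu_+\leq h(v)$ and $v^Tu_-\leq0$, so that
\begin{align*}
g_2\leq\epsilon-\tfrac12\big(h(v)-2b^Tv\big)<0.
\end{align*}
The same estimate for $-v$ gives $g_2>0$ at $\theta=-h(-v)+\epsilon$. The field thus points inward along the boundary.

For odd $n$, the Euler characteristic of $\mathbb{S}^{n-1}\times[-1,1]$ is $2$. By the Poincar\'e--Hopf theorem \citep[Section~6]{Milnor65}, the field has a zero. At this zero, $u_+-u_-$ is a positive multiple of $v$. Since $g_2=0$, the encoder prefers $u_+$ to $u_-$ exactly when $v^Tm>\theta$. By Lemma~\ref{lem:char}, $\{u_+,u_-\}$ is an equilibrium action set.

\section{Proof of Theorem~\ref{thm:even}}\label{app:even}

Since $V(x)/\norm{x}^4\to\alpha_4$ as $\norm{x}\to\infty$, we can choose $\rho_0$ such that, for all finite $\rho\geq\rho_0$,
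\begin{align}
\max_{\norm{x}\leq\rho/2+2}V(x)<\min_{\norm{x}\geq\rho-1}V(x).\label{eq:rho}
\end{align}
Suppose that no $\delta$ has the stated property. Then, there are problems with $t_k\to\infty$, $b_k/t_k\to\xi$, $\sup|w_k|\to0$ and $\rho_k\geq\rho_0$, each having an equilibrium action set $A_k$ with at least two points.

Put $V_k(m)=t_k^2V(m/t_k)$. This function is minimized at the origin, and its Hessian is at least $\kappa I$. With constants $C$ independent of $k$,
\begin{align}
&\tfrac\kappa2\norm{m}^2\leq V_k(m)\leq C\big(\norm{m}^2+\norm{m}^4\big),\label{eq:growth}\\
&\norm{\nabla V_k(m)}\leq C(1+\norm{m})^3.\label{eq:gradgrowth}
\end{align}
The densities $f_k$ are bounded by $Ce^{-\kappa\norm{m}^2/2}$, and they converge locally uniformly to the centered Gaussian density with covariance $Q^{-1}$. We pass to subsequences without further mention.

\emph{Step 1: A single bin covers the center.} Let $\varphi_k$ be the potential of $A_k$, shifted so that $\varphi_k(0)=0$. At an equilibrium, $\E\norm{U}^2\leq\E\norm{M}^2$, and so $\int\norm{\nabla\varphi_k}^2f_k\,dm\leq C$. If $p\neq0$ is a subgradient of $\varphi_k$ at $m_0$, then monotonicity of the subdifferential gives $\norm{\nabla\varphi_k}\geq\norm{p}/3$ almost everywhere on the unit ball centered at $m_0+2p/\norm{p}$. Hence, the $\varphi_k$ are uniformly Lipschitz on each bounded set for large $k$. We may assume that they converge locally uniformly to a convex function $\varphi$.

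Let $\bar M$ have the limiting Gaussian distribution, and let $\bar U=\nabla\varphi(\bar M)$. Fatou's lemma gives $\E\norm{\bar U}^2<\infty$. For each continuous $h$ with compact support, dominated convergence gives $\E[(\bar M-\bar U)h(\bar U)]=0$. Therefore, $\E[\bar M|\bar U]=\bar U$. In particular, $\E[\bar U]=0$ and
\begin{align*}
\Lambda:=\E[\bar U\bar U^T]=\E[\bar U\bar M^T].
\end{align*}
By Lemma~\ref{lem:stein}, $\Lambda Q$ is symmetric, and so $\Lambda Q=Q\Lambda$.

Next, apply \eqref{eq:geo} to the actions $\nabla\varphi_k(m)$ and $\nabla\varphi_k(m')$, divide by $t_k$, and let $k\to\infty$. This shows that $\xi^T\bar U$ is almost surely constant, hence zero. Thus, $\Lambda\xi=0$, and $\Lambda Q^j\xi=Q^j\Lambda\xi=0$ for all $j$. Controllability gives $\Lambda=0$, so $\varphi$ is constant. It follows that the subgradients of $\varphi_k$ tend to zero uniformly on bounded sets.

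Let $S_k$ be the set of actions in $A_k$ of norm at most one. For large $k$, it contains all the best actions of the encoder at all points of any fixed ball. Each $u\in S_k$ satisfies $u\in\partial\varphi_k(u)$, so $S_k$ shrinks to the origin. Lemma~\ref{lem:split}, with $\mathcal{B}=\R^n$, shows that $S_k=\{a_k\}$ for large $k$, where $a_k\to0$. Consequently, there are radii $L_k\to\infty$ such that $a_k$ is the unique best action whenever $\norm{m}<L_k$.

\emph{Step 2: Locating a second action.} For $u\in A_k\setminus\{a_k\}$, consider the half space
\begin{align*}
P_u=\{m:\norm{m-b_k-u}\leq\norm{m-b_k-a_k}\}.
\end{align*}
Let $F_k$ be the union of these half spaces. It is closed, because $A_k\setminus\{a_k\}$ is closed, and it does not meet $\{\norm{m}<L_k\}$. The events $\{U\neq a_k\}$ and $\{M\in F_k\}$ coincide almost surely and have positive probability.

Let $y(u)$ be the minimizer of $V_k$ over $P_u$, which depends continuously on $u$. Since $0\notin P_u$, the point $y(u)$ lies on the boundary of $P_u$, and $\nabla V_k(y(u))$ is parallel to $u-a_k$. By strong convexity,
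\begin{align}
V_k(m)-V_k(y(u))\geq\tfrac\kappa2\norm{m-y(u)}^2\ \text{ on }P_u.\label{eq:strong}
\end{align}

Let $\ell_k=\min_{F_k}V_k$, so that $\ell_k\to\infty$. The minimum is attained at $y^*=y(u^*)$ for some action $u^*$, and $\norm{y^*}\leq C\ell_k^{1/2}$ by \eqref{eq:growth}. The half space $P_{u^*}$ contains a ball of radius $\ell_k^{-3/2}$ whose boundary passes through $y^*$. By \eqref{eq:gradgrowth}, $V_k\leq\ell_k+C$ on this ball.

This ball also lies in the support of $f_k$. Indeed, if $\rho_k$ is finite, then $\norm{u^*}\leq\rho_kt_k$. The point $b_k+(u^*+a_k)/2$ belongs to $P_{u^*}$ and has norm at most $(\rho_k/2+2)t_k$ for large $k$. Hence, $\norm{y^*}<(\rho_k-1)t_k$ by \eqref{eq:rho}. We conclude that
\begin{align*}
\Pr(M\in F_k)\geq C^{-1}\ell_k^{-3n/2}e^{-\ell_k}.
\end{align*}
By \eqref{eq:growth}, the set $\{V_k\leq r\}$ has volume at most $Cr^{n/2}$. Summing over the shells $\{\ell_k+j\leq V_k<\ell_k+j+1\}$ gives
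\begin{align*}
\int_{\{V_k\geq\ell_k\}}e^{-V_k/2}\,dm\leq C\ell_k^{n/2}e^{-\ell_k/2}.
\end{align*}
These two estimates imply $\E[e^{(V_k(M)-\ell_k)/2}\,|\,M\in F_k]\leq C\ell_k^{2n}$. By Jensen's inequality,
\begin{align}
\E[V_k(M)-\ell_k\,|\,M\in F_k]\leq C\log\ell_k.\label{eq:laplace}
\end{align}

On the event $\{U\neq a_k\}$, we have $M\in P_U$ and $V_k(y(U))\geq\ell_k$. We use $\E[M|U]=U$ with Jensen's inequality, and then \eqref{eq:strong} and \eqref{eq:laplace}, to obtain
\begin{align*}
&\E\big[\norm{U-y(U)}^2\,\big|\,U\neq a_k\big]\\
&\qquad\leq\E\big[\norm{M-y(U)}^2\,\big|\,U\neq a_k\big]\leq C\log\ell_k.
\end{align*}
Hence, there is an action $u_k\neq a_k$ such that $y_k=y(u_k)$ satisfies $\norm{u_k-y_k}^2\leq C\log\ell_k$. On the other hand, $\norm{y_k}\geq L_k$, and \eqref{eq:growth} gives $\ell_k\leq V_k(y_k)\leq C\norm{y_k}^4$. Therefore,
\begin{align}
\norm{y_k}\to\infty,\qquad\norm{u_k-y_k}/\norm{y_k}\to0.\label{eq:close}
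\end{align}

\emph{Step 3: The contradiction.} Let $r_k=\norm{y_k}/t_k$, and assume that $\omega_k=y_k/\norm{y_k}$ converges to a unit vector $\omega$. By \eqref{eq:close}, $(u_k-a_k)/\norm{y_k}\to\omega$. Since $y_k$ lies on the boundary of $P_{u_k}$,
\begin{align*}
b_k^T(u_k-a_k)&=\Big(y_k-\frac{u_k+a_k}{2}\Big)^T(u_k-a_k)\\
&=\big(\tfrac12+o(1)\big)\norm{y_k}^2.
\end{align*}
Dividing by $t_k\norm{y_k}$ shows that $r_k$ converges to
\begin{align}
r=2\,\xi^T\omega.\label{eq:sphere}
\end{align}
By \eqref{eq:V}, the vector $\nabla V_k(y_k)/\norm{y_k}$ equals
\begin{align*}
Q\omega_k-\alpha_3r_k\zeta+\big(4\alpha_4r_k^2-2\alpha_3r_k\zeta^T\omega_k\big)\omega_k.
\end{align*}
It is parallel to $u_k-a_k$, so its limit is a multiple of $\omega$. Thus, for some real $\lambda$,
\begin{align}
(\lambda I-Q)\,\omega=-\alpha_3r\,\zeta.\label{eq:eig}
\end{align}
By the Cayley--Hamilton theorem, the adjugate of $\lambda I-Q$ equals $Q^{n-1}$ plus a linear combination of lower powers of $Q$. Hence, \eqref{eq:zeta} gives $\xi^T\operatorname{adj}(\lambda I-Q)\,\zeta=1$. Multiplying \eqref{eq:eig} on the left by $\xi^T\operatorname{adj}(\lambda I-Q)$ and using \eqref{eq:sphere}, we get
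\begin{align*}
\big(\chi(\lambda)+2\alpha_3\big)\,r=0.
\end{align*}
By \eqref{eq:noroot}, $r=0$. Then, \eqref{eq:sphere} and \eqref{eq:eig} show that $\omega$ is an eigenvector of $Q$ orthogonal to $\xi$. It is therefore orthogonal to $Q^j\xi$ for every $j$, which contradicts controllability.

\end{appendices}

{\footnotesize
\begin{thebibliography}{99}

\bibitem[Chakraborty and Harbaugh(2007)]{CH07}
Chakraborty, A. and Harbaugh, R. (2007). Comparative cheap talk. \emph{Journal of Economic Theory}, 132, 70--94.

\bibitem[Chakraborty and Harbaugh(2010)]{CH10}
Chakraborty, A. and Harbaugh, R. (2010). Persuasion by cheap talk. \emph{American Economic Review}, 100, 2361--2382.

\bibitem[Crawford and Sobel(1982)]{CS82}
Crawford, V.~P. and Sobel, J. (1982). Strategic information transmission. \emph{Econometrica}, 50, 1431--1451.

\bibitem[Deimling(1985)]{Deimling85}
Deimling, K. (1985). \emph{Nonlinear Functional Analysis}. Springer.

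\bibitem[J\"ager et~al.(2011)]{JMR11}
J\"ager, G., Metzger, L.~P. and Riedel, F. (2011). Voronoi languages: Equilibria in cheap-talk games with high-dimensional types and few signals. \emph{Games and Economic Behavior}, 73, 517--537.

\bibitem[Kaz{\i}kl{\i} et~al.(2021)]{KGY21}
Kaz{\i}kl{\i}, E., Gezici, S. and Y\"uksel, S. (2021). Signaling games in multiple dimensions: Geometric properties of equilibrium solutions. arXiv:2108.05240.

\bibitem[Kaz{\i}kl{\i} et~al.(2022)]{KSGLY22}
Kaz{\i}kl{\i}, E., Sar{\i}ta\c{s}, S., Gezici, S., Linder, T. and Y\"uksel, S. (2022). Signaling games for log-concave distributions: Number of bins and properties of equilibria. \emph{IEEE Transactions on Information Theory}, 68. arXiv:2012.08265.

\bibitem[Kieffer(1983)]{Kieffer83}
Kieffer, J.~C. (1983). Uniqueness of locally optimal quantizer for log-concave density and convex error weighting function. \emph{IEEE Transactions on Information Theory}, 29, 42--47.

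\bibitem[Kobayashi(1958)]{Kobayashi58}
Kobayashi, S. (1958). Fixed points of isometries. \emph{Nagoya Mathematical Journal}, 13, 63--68.

\bibitem[Levy and Razin(2007)]{LR07}
Levy, G. and Razin, R. (2007). On the limits of communication in multidimensional cheap talk: A comment. \emph{Econometrica}, 75, 885--893.

\bibitem[Lipnowski and Ravid(2026)]{LipRav26}
Lipnowski, E. and Ravid, D. (2026). Communicating about endogenous issues. arXiv:2609.00380.

\bibitem[Lloyd(1982)]{Lloyd82}
Lloyd, S.~P. (1982). Least squares quantization in PCM. \emph{IEEE Transactions on Information Theory}, 28, 129--137.

\bibitem[Milnor(1965)]{Milnor65}
Milnor, J.~W. (1965). \emph{Topology from the Differentiable Viewpoint}. University Press of Virginia.

\bibitem[Munif et~al.(2026)]{MVL26}
Munif, H., Varma, V.~S. and Lasaulce, S. (2026). Strategic Gaussian signaling under linear sensitivity mismatch. arXiv:2602.19292.

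\bibitem[Rockafellar(1970)]{Rock70}
Rockafellar, R.~T. (1970). \emph{Convex Analysis}. Princeton University Press.

\bibitem[Rockafellar and Wets(1998)]{RW98}
Rockafellar, R.~T. and Wets, R.~J.-B. (1998). \emph{Variational Analysis}. Springer.

\bibitem[Sar{\i}ta\c{s} et~al.(2017)]{SYG17}
Sar{\i}ta\c{s}, S., Y\"uksel, S. and Gezici, S. (2017). Quadratic multi-dimensional signaling games and affine equilibria. \emph{IEEE Transactions on Automatic Control}, 62, 605--619.

\bibitem[S\'emirat(2019)]{Semirat19}
S\'emirat, S. (2019). Strategic information transmission despite conflict. \emph{International Journal of Game Theory}, 48, 921--956.

\bibitem[Stein(1981)]{Stein81}
Stein, C.~M. (1981). Estimation of the mean of a multivariate normal distribution. \emph{Annals of Statistics}, 9, 1135--1151.

\bibitem[Tarpey et~al.(1995)]{TLF95}
Tarpey, T., Li, L. and Flury, B.~D. (1995). Principal points and self-consistent points of elliptical distributions. \emph{Annals of Statistics}, 23, 103--112.

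\end{thebibliography}
}

\end{document}
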